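# An elementary transfer of geodesic counts from quaternion groups to the modular group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Acosta Reche proved that a twisted count of closed geodesics of level $q$, for an indefinite quaternion division algebra of discriminant $\Delta$, equals a twisted count of level $\Delta q$ for $\mathrm{SL}_2(\mathbb Z)$ up to $O(X^{1/2+\varepsilon})$. We give a short proof with the same level and a slightly smaller error term. The local matching reduces to a one-line quaternion identity and a geometric series.

## 1. Introduction

Let $D$ be an indefinite quaternion division algebra over $\mathbb Q$ of discriminant $\Delta$, and let $\mathcal O$ be a maximal order. Write $\operatorname{tr}$ and $\operatorname{nrd}$ for the reduced trace and norm. A superscript $1$ denotes the elements of reduced norm one. Put $\mathcal O^1(q)=\mathcal O^1\cap(1+q\mathcal O)$.

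Let $\Gamma$ have finite index in $\mathcal O^1$ or $\mathrm{SL}_2(\mathbb Z)$. For $P\in\Gamma$ with $\operatorname{tr}P>2$, define $N(P)>1$ by $N(P)^{1/2}+N(P)^{-1/2}=\operatorname{tr}P$. Put $\nu_\Gamma(P)=[\pm C_\Gamma(P):\pm\langle P\rangle]$, where $C_\Gamma(P)$ is the centralizer. For a class function $\varphi$ on $\Gamma$, set

$$
\psi_\Gamma(t;\varphi)=[\pm\Gamma:\Gamma]\sum_{\substack{\{P\}_\Gamma\\ \operatorname{tr}P=t}}\frac{\log N(P)}{\nu_\Gamma(P)}\varphi(P),
\qquad
\Psi_\Gamma(X;\varphi)=\sum_{3\le t\le X^{1/2}+X^{-1/2}}\psi_\Gamma(t;\varphi).
$$

The first sum is over $\Gamma$-conjugacy classes.

**Theorem.** *Let $\mathcal O^1(q)\subset\Gamma\subset\mathcal O^1$, and let $\varphi$ be a class function on $\Gamma/\mathcal O^1(q)$. There is a class function $f$ on $\mathrm{SL}_2(\mathbb Z/\Delta q\mathbb Z)$ such that*

$$
\psi_\Gamma(t;\varphi)=\psi_{\mathrm{SL}_2(\mathbb Z)}(t;f)\tag{1}
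$$

*for every $t\ge3$ for which the discriminant of $\mathbb Q(\sqrt{t^2-4})$ does not divide $q$. Moreover, for $X\ge1$,*

$$
\Psi_\Gamma(X;\varphi)=\Psi_{\mathrm{SL}_2(\mathbb Z)}(X;f)+O_{\Gamma,q,\varphi}\big(X^{1/2}(\log\log 3X)^2\big).\tag{2}
$$

### Previous work

Koyama [Koy] proved the prime geodesic theorem for $\mathcal O^1$ with exponent $7/10+\varepsilon$, using the Jacquet–Langlands correspondence. Tang, Wu, Yang and Yang [TWYY] extended this to principal congruence subgroups by matching orbital integrals. Acosta Reche [AR2, Theorem 1.2] proved (2) for all $\Gamma$ and $\varphi$, with error $O(X^{1/2+\varepsilon})$. To my knowledge, that is the only previous proof of the general statement.

The theorem carries estimates for $\mathrm{SL}_2(\mathbb Z)$ over to $\Gamma$. Write $\langle f,1\rangle$ for the mean of $f$. Extending Soundararajan and Young [SY], Acosta Reche [AR1] proved that $\Psi_{\mathrm{SL}_2(\mathbb Z)}(X;f)=\langle f,1\rangle X+O(X^{25/36+\varepsilon})$. The classical asymptotic $\Psi_\Gamma(X;\varphi)=\langle\varphi,1\rangle X+o(X)$ [Sa, PP] identifies the main term, so (2) gives, as in [AR2],

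$$
\Psi_\Gamma(X;\varphi)=\langle\varphi,1\rangle X+O(X^{25/36+\varepsilon}).
$$

The exponent has since been lowered to about $0.6936$ in [AR3], which also relies on this transfer.

### What is new

The contribution is a simpler proof. The sharper error term is a by-product. We keep the outline of [AR2]: induce to $\mathcal O^1$, average $\varphi$, match locally, and discard a sparse set of traces. We replace its three substantial steps.

* **Local matching.** In [AR2, §2] this requires images of cosets under the characteristic polynomial map, together with stabilizers and volumes, in three local orders. Ramified and unramified elements are treated separately, and central cosets are taken from [TWYY]. Here Lemmas 3 and 4 prove everything directly, and the single formula (7) covers all cases, including $p=2$.
* **Averaging.** Adelic orbital integrals and Artin reciprocity are replaced by an explicit permutation of the conjugacy classes of a given trace (Lemma 1).
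* **The global comparison.** An averaged function depends only on the trace and the conductor of $P$. So Eichler's classical count of embeddings, which involves no congruence conditions, is enough (Lemma 2).

The proof uses no result of [AR1, AR2, AR3, TWYY]. Some of its devices have classical origins. The permutation in Lemma 1 is the usual action of ideals on embeddings. Identity (6) is the familiar way to conjugate two quaternions with equal trace and norm (cf. Wedderburn [W]), applied here to nearly equal traces. The function $e$ in Lemma 4 is a form of the Euler–Poincaré function of the tree [Kot]. Up to normalization and averaging, its rescalings are the even-level test functions of [TWYY, Proposition 2.4].

## 2. Notation and textbook facts

For an integer $t\ge3$, write $t^2-4=du^2$, where $u\geq 1$ and $d$ is the discriminant of $E=\mathbb Q(\sqrt{t^2-4})$. The Kronecker symbol $\chi=\left(\frac d\cdot\right)$ is a primitive character modulo $d$. The ring of integers of $E$ is $\mathbb Z[\omega]$, where $\omega=(d+\sqrt d)/2$. Put

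$$
x=\frac{t+u\sqrt d}{2}=a+u\omega,\qquad a\in\mathbb Z.
$$

This is a unit of norm $1$ and trace $t$. Define the multiplicative function

$$
w(c)=c\prod_{p\mid c}\Big(1-\frac{\chi(p)}p\Big).
$$

All these objects depend on $t$. Besides Dirichlet's theorem on primes in progressions and his class number formula, we use three standard facts.

**(A) Local structure** [Vo, Chapters 13 and 23]. For $p\nmid\Delta$ we may identify $\mathcal O_p$ with $M_2(\mathbb Z_p)$. For $p\mid\Delta$, the function $v=\frac12v_p\circ\operatorname{nrd}$ is a valuation on $D_p$, with $v(p)=1$ and valuation ring $\mathcal O_p$. In that case

$$
\mathcal O_p=W\oplus W\Pi,\qquad \Pi^2=p,\qquad \Pi z=\bar z\Pi\quad(z\in W),
$$

where $W=\mathbb Z_p[\zeta]$ is the ring of integers of the unramified quadratic extension of $\mathbb Q_p$. Both $\zeta$ and $\zeta-\bar\zeta$ are units.

**(B) Strong approximation** [Vo, Chapter 28]. Reduction identifies $\mathcal O^1/\mathcal O^1(q)$ with $G=(\mathcal O/q\mathcal O)^1$. Every right ideal of finite index in $\mathcal O$ has the form $g\mathcal O$ with $\operatorname{nrd}g>0$. Its index is $(\operatorname{nrd}g)^2$, and $g$ is unique up to right multiplication by $\mathcal O^1$.

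**(C) Eichler's count** [E; Vo, Theorem 30.4.7, Lemma 30.3.14, Proposition 30.5.3]. Let $(R,\delta)$ be $(\mathcal O,\Delta)$ or $(M_2(\mathbb Z),1)$. If $P\in R^1$ has trace $t$, then $P\mapsto x$ identifies $\mathbb Q(P)\cap R$ with $\mathbb Z[c\omega]$ for some $c\mid u$, called the *conductor* of $P$. For $c\mid u$, the number of $R^1$-classes of trace $t$ and conductor $c$ is zero if $(c,\delta)>1$. Otherwise it is

$$
h^+(dc^2)\prod_{p\mid\delta}(1-\chi(p)),
$$

where $h^+$ is the narrow class number. The short standard proof is recalled in the appendix.

For $P$ of conductor $c$, the centralizer in $R^1$ is the group $\pm\epsilon_c^{\mathbb Z}$ of norm-one units of $\mathbb Z[c\omega]$, with $\epsilon_c>1$. Hence $\log N(P)/\nu_{R^1}(P)=2\log\epsilon_c$. The class number formula says that

$$
2h^+(dc^2)\log\epsilon_c=\lambda_d\,w(c),\qquad \lambda_d=2\sqrt d\,L(1,\chi).\tag{3}
$$

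Finally, put $K_p=\mathrm{GL}_2(\mathbb Z_p)$ for $p\nmid\Delta$ and $K_p=D_p^\times$ for $p\mid\Delta$. A function on $\mathcal O_p^1$ is *invariant* if it is invariant under conjugation by $K_p$. For any $p$, a function on $\mathrm{SL}_2(\mathbb Z_p)$ is *invariant* if it is invariant under conjugation by $\mathrm{GL}_2(\mathbb Z_p)$. A function has *level* $p^n$ if it depends only on its argument modulo $p^n$.

## 3. Averaging

Write $q=\prod p^{n_p}$, so that $G=\prod_{p\mid q}(\mathcal O_p/p^{n_p}\mathcal O_p)^1$. Conjugation by $K_p$ induces a finite group $H_p$ of automorphisms of the factor at $p$. Let $H=\prod_{p\mid q}H_p$.

**Lemma 1.** *If $d\nmid q$, then $\psi_{\mathcal O^1}(t;\varphi\circ\sigma)=\psi_{\mathcal O^1}(t;\varphi)$ for every class function $\varphi$ on $G$ and every $\sigma\in H$.*

*Proof.* Since $\varphi\circ\sigma$ is again a class function, it suffices to treat generators of $H$.

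For $p\mid\Delta$, the ideal $\mathcal O\cap\Pi\mathcal O_p$ has index $p^2$. By (B), $\mathcal O$ therefore contains an element $\pi_p$ of reduced norm $p$. This element is a uniformizer at $p$ and a unit at every other prime, so it normalizes $\mathcal O$. Conjugation by $\pi_p$ thus permutes the classes of trace $t$ and preserves $\nu=\nu_{\mathcal O^1}$. Since $D_p^\times=\pi_p^{\mathbb Z}\mathcal O_p^\times$, it remains to treat conjugation by an element $\gamma\in(\mathcal O/q\mathcal O)^\times$.

As $\chi$ has conductor $d\nmid q$, it is nontrivial on the kernel of the surjection $(\mathbb Z/dq\mathbb Z)^\times\to(\mathbb Z/q\mathbb Z)^\times$. Dirichlet's theorem then gives a prime $\ell\nmid2\Delta(t^2-4)$ with

$$
\ell\equiv\operatorname{nrd}\gamma\pmod q,\qquad \chi(\ell)=1.
$$

The polynomial $T^2-tT+1$ has two distinct roots modulo $\ell$. Represent them by integers $r,s$ with $r+s=t$.

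Let $P\in\mathcal O^1$ have trace $t$. Then $P-r$ has rank one in $\mathcal O/\ell\mathcal O\cong M_2(\mathbb F_\ell)$. So the right ideal $\ell\mathcal O+(P-r)\mathcal O$ has index $\ell^2$, and (B) gives

$$
\ell\mathcal O+(P-r)\mathcal O=g\mathcal O,\qquad \operatorname{nrd}g=\ell.
$$

Any $z\in\mathcal O$ commuting with $P$ satisfies $zg\mathcal O\subset g\mathcal O$, that is, $g^{-1}zg\in\mathcal O$. Hence $P'=g^{-1}Pg$ lies in $\mathcal O^1$, and $\nu(P')\ge\nu(P)$.

Another choice of $g$ conjugates $P'$ within $\mathcal O^1$. If $P$ is replaced by $hPh^{-1}$ with $h\in\mathcal O^1$, we may replace $g$ by $hg$, which leaves $P'$ unchanged. Thus $\{P\}\mapsto\{P'\}$ is a well-defined map $M_r$ on the classes of trace $t$. Define $M_s$ in the same way.

In the commutative ring $\mathbb Z[P]$ we have the identity of ideals $(\ell,P-s)(\ell,P-r)=(\ell)$. Indeed, $(P-s)(P-r)=rs-1$ is divisible by $\ell$, and the product ideal contains $\ell^2$ and $\ell(r-s)$. Therefore

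$$
\ell\mathcal O+(P'-s)\mathcal O=g^{-1}(\ell,P-s)\,g\mathcal O=g^{-1}(\ell,P-s)(\ell,P-r)\mathcal O=\ell g^{-1}\mathcal O.
$$

So $M_s$ sends $\{P'\}$ back to $\{P\}$. By symmetry, $M_r$ and $M_s$ are inverse permutations. Neither decreases $\nu$, so both preserve it.

Finally, $\operatorname{nrd}g\equiv\operatorname{nrd}\gamma\pmod q$, so the reduction of $g$ lies in $\gamma G$. Hence $\varphi(P')=\varphi(\gamma^{-1}P\gamma)$. Summing over the classes of trace $t$ proves the lemma. ∎

## 4. A product formula

Fix $t$ and a prime $p$, and put $m=v_p(u)$. For $0\le j\le m$, let $Y_j$ be the companion matrix of the minimal polynomial of $p^j\omega$. The integer matrix

$$
A_j=a+\frac u{p^j}Y_j
$$

has trace $t$ and determinant $1$. For an invariant function $F$ on $\mathrm{SL}_2(\mathbb Z_p)$, define

$$
J_p(t;F)=\sum_{j=0}^m w(p^j)F(A_j).
$$

**Lemma 2.** *Let $(R,\delta)$ be as in (C), and let $\phi=\prod_p\phi_p$, where $\phi_p$ is a function on $R_p^1$ and $\phi_p=1$ for almost all $p$. Suppose that $\phi_p$ is invariant for $p\nmid\delta$. For $p\mid\delta$, suppose that $\phi_p=\Phi_p\circ\operatorname{tr}$ for some function $\Phi_p$ on $\mathbb Z_p$. Then*

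$$
\psi_{R^1}(t;\phi)=\lambda_d\prod_{p\nmid\delta}J_p(t;\phi_p)\prod_{p\mid\delta}(1-\chi(p))\Phi_p(t).
$$

*Proof.* Let $P$ have trace $t$ and conductor $c$. Fix $p\nmid\delta$, put $j=v_p(c)$, and let $Y\in\mathbb Q(P)$ correspond to $p^j\omega$. Then

$$
\mathbb Q_p[P]\cap M_2(\mathbb Z_p)=\mathbb Z_p+\mathbb Z_pY,
$$

so $Y$ is integral and is not scalar modulo $p$. Choose $\xi\in\mathbb Z_p^2$ whose reduction is nonzero and is not an eigenvector of $Y$. Then $\xi,Y\xi$ is a basis of $\mathbb Z_p^2$, in which $Y$ becomes $Y_j$ and $P$ becomes $A_j$. Hence $\phi_p(P)=\phi_p(A_j)$.

By (C) and (3), the classes of conductor $c$, where $c\mid u$ and $(c,\delta)=1$, contribute

$$
\lambda_d\,w(c)\prod_{p\nmid\delta}\phi_p(A_{v_p(c)})\prod_{p\mid\delta}(1-\chi(p))\Phi_p(t),
$$

where each matrix $A_{v_p(c)}$ is formed at the prime $p$. Sum over $c$, using the multiplicativity of $w$. ∎

## 5. The primes dividing $\Delta$

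Fix $p\mid\Delta$ and $n\ge0$. Given $\alpha\in\mathcal O_p^1$, let $k$ be the largest integer in $[0,n]$ with $\alpha\in\mathbb Z+p^k\mathcal O_p$. Choose an integer $b$ prime to $p$ with $\alpha\equiv b\pmod{p^k}$, taking $b=1$ if $k=0$. Define the ball

$$
U_\alpha=\operatorname{tr}\alpha+p^{n+k+1}\mathbb Z_p.
$$

Any element $y$ of norm one in $D_p$, $M_2(\mathbb Q_p)$ or $E$ satisfies

$$
\operatorname{tr}(y-b)=\operatorname{tr}y-2b,\qquad \operatorname{nrd}(y-b)=1-b\operatorname{tr}y+b^2.\tag{4}
$$

Consequently, for such $y$,

$$
\operatorname{tr}y\in U_\alpha\quad\Longrightarrow\quad \operatorname{tr}(y-b)\in p^k\mathbb Z_p\ \text{ and }\ \operatorname{nrd}(y-b)\in p^{2k}\mathbb Z_p,\tag{5}
$$

because the conclusion holds for $y=\alpha$ and $n+k+1\ge2k$.

**Lemma 3.** *Let $\phi$ be an invariant function of level $p^n$ on $\mathcal O_p^1$. If $\beta\in\mathcal O_p^1$ and $\operatorname{tr}\beta\in U_\alpha$, then $\phi(\beta)=\phi(\alpha)$.*

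*Proof.* If $k=n$, then (5) gives $v(\beta-b)\ge n$. So $\beta\equiv b\equiv\alpha\pmod{p^n}$, and we are done.

Suppose $k<n$. Write $\alpha=z_0+z_1\zeta+z\Pi$ with $z_0,z_1\in\mathbb Z_p$ and $z\in W$. Then

$$
\zeta\alpha\zeta^{-1}-\alpha=z(\zeta/\bar\zeta-1)\Pi,\qquad
\Pi\alpha\Pi^{-1}-\alpha=z_1(\bar\zeta-\zeta)+(\bar z-z)\Pi.
$$

If both were divisible by $p^{k+1}$, then $z$ and $z_1$ would be too, contradicting the maximality of $k$. So $\alpha$ has two conjugates that are incongruent modulo $p^{k+1}$. At least one of them, say $\alpha'$, is incongruent to $\bar\beta$. Put $\eta=\alpha'-\bar\beta$, so that $v(\eta)<k+1$.

Using $\beta\bar\beta=1$ and $\alpha'^2+1=(\operatorname{tr}\alpha)\alpha'$, we find

$$
\eta\alpha'-\beta\eta=\alpha'^2-(\operatorname{tr}\beta)\alpha'+1=(\operatorname{tr}\alpha-\operatorname{tr}\beta)\,\alpha'.\tag{6}
$$

Hence $v(\eta\alpha'\eta^{-1}-\beta)\ge n+k+1-v(\eta)>n$. Thus $\beta$ is congruent modulo $p^n$ to a conjugate of $\alpha$. ∎

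For $Z\in M_2(\mathbb Z_p)$, put

$$
e(Z)=2-\#\{\text{lines }L\subset\mathbb F_p^2: ZL\subset L\}.
$$

Put $e(Z)=0$ for all other $Z\in M_2(\mathbb Q_p)$. Define an invariant function on $\mathrm{SL}_2(\mathbb Z_p)$ by

$$
F_\alpha(A)=\mathbf 1_{U_\alpha}(\operatorname{tr}A)\;e\Big(\frac{A-b}{p^k}\Big).\tag{7}
$$

**Lemma 4.** *The function $F_\alpha$ has level $p^{n+1}$, and for every $t\ge3$,*

$$
J_p(t;F_\alpha)=(1-\chi(p))\,\mathbf 1_{U_\alpha}(t).
$$

*Proof.* Let $A\equiv A'\pmod{p^{n+1}}$. Put $Z=(A-b)/p^k$ and $Z'=(A'-b)/p^k$. Then $Z-Z'\in p^{n+1-k}M_2(\mathbb Z_p)$. Since $k\le n$, this gives $e(Z)=e(Z')$. If this value is nonzero, then $Z$ and $Z'$ are integral, and (4) gives

$$
b(\operatorname{tr}A'-\operatorname{tr}A)=p^{2k}(\det Z-\det Z')\in p^{n+k+1}\mathbb Z_p.
$$

As $b$ is a unit, $F_\alpha(A)=F_\alpha(A')$. This proves the claim about the level.

The formula for $J_p$ is clear if $t\notin U_\alpha$, so let $t\in U_\alpha$. By (5), $(x-b)/p^k$ is an algebraic integer, and so lies in $\mathbb Z[\omega]$. Thus $p^k$ divides both $a-b$ and $u$. Put $\rho=m-k\ge0$ and consider

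$$
Z_j=\frac{A_j-b}{p^k}=\frac{a-b}{p^k}+\frac u{p^{k+j}}Y_j.
$$

The coefficient of $Y_j$ has valuation $\rho-j$, and $Y_j$ has an off-diagonal entry equal to $1$. Therefore:

* For $j>\rho$, the matrix $Z_j$ is not integral, so $e(Z_j)=0$.
* For $j<\rho$, it is scalar modulo $p$ and preserves all $p+1$ lines, so $e(Z_j)=1-p$.
* For $j=\rho$, it preserves the same lines as $Y_\rho$. There is one such line for each distinct root in $\mathbb F_p$ of the minimal polynomial of $p^\rho\omega$.

If $\rho=0$, there are $1+\chi(p)$ such roots, so $J_p(t;F_\alpha)=e(Z_0)=1-\chi(p)$.

If $\rho\ge1$, the polynomial reduces to $T^2$, so $e(Z_\rho)=1$. Since $w(p^j)=(p-\chi(p))p^{j-1}$ for $j\ge1$, we obtain

$$
J_p(t;F_\alpha)=(1-p)+(p-\chi(p))\Big[(1-p)\sum_{j=1}^{\rho-1}p^{j-1}+p^{\rho-1}\Big].
$$

The bracket equals $1$, so the sum is again $1-\chi(p)$. ∎

## 6. Proof of the theorem

**Step 1: reduction to $\Gamma=\mathcal O^1$.** Extend $\varphi$ by zero outside $\Gamma$. The induced function

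$$
\varphi^*(P)=\sum_{g\in\Gamma\backslash\mathcal O^1}\varphi(gPg^{-1})
$$

is a class function on $G$. Let $P\in\mathcal O^1$ have trace $t$, and let $Q\in\Gamma$ be conjugate to $P$ in $\mathcal O^1$. The number of cosets $\Gamma g$ with $gPg^{-1}\in\{Q\}_\Gamma$ is

$$
[C_{\mathcal O^1}(Q):C_\Gamma(Q)]=[\pm\Gamma:\Gamma]\,\frac{\nu_{\mathcal O^1}(P)}{\nu_\Gamma(Q)}.
$$

Hence $\psi_{\mathcal O^1}(t;\varphi^*)=\psi_\Gamma(t;\varphi)$ for all $t$, and we may assume that $\Gamma=\mathcal O^1$.

**Step 2: proof of (1).** By Lemma 1, averaging $\varphi$ over $H$ does not change the left side of (1) when $d\nmid q$. By linearity, we may then assume that $\varphi$ is the indicator function of an $H$-orbit. Since $H=\prod H_p$, we have $\varphi=\prod_p\varphi_p$, where $\varphi_p$ is invariant of level $p^{n_p}$ and $\varphi_p=1$ for $p\nmid q$.

For $p\nmid\Delta$, put $f_p=\varphi_p$.

For $p\mid\Delta$, apply Section 5 with $n=n_p$. There are only finitely many distinct balls $U_\alpha$, and any two are nested or disjoint. So the maximal ones, say $U_{\alpha_i}$, are disjoint and cover $\operatorname{tr}(\mathcal O_p^1)$. Put

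$$
\Phi_p=\sum_i\varphi_p(\alpha_i)\mathbf 1_{U_{\alpha_i}},\qquad f_p=\sum_i\varphi_p(\alpha_i)F_{\alpha_i}.
$$

Lemma 3 gives $\varphi_p=\Phi_p\circ\operatorname{tr}$. By Lemma 4, the invariant function $f_p$ has level $p^{n_p+1}$ and satisfies

$$
J_p(t;f_p)=(1-\chi(p))\Phi_p(t)\qquad(t\ge3).
$$

Thus $f=\prod_pf_p$ is a class function on $\mathrm{SL}_2(\mathbb Z/\Delta q\mathbb Z)$, independent of $t$. The products that Lemma 2 gives for $\psi_{\mathcal O^1}(t;\varphi)$ and $\psi_{\mathrm{SL}_2(\mathbb Z)}(t;f)$ agree factor by factor. This proves (1).

**Step 3: proof of (2).** Return to an arbitrary $\varphi$ on $G$, with $f$ as in (1). Only traces with $d\mid q$ contribute to the error in (2), and there are finitely many such $d$. Fix one. Since $\varphi$ and $f$ are bounded, (C) and (3) bound both sides of (1) by a constant multiple of

$$
\sum_{c\mid u}w(c)\le\prod_{p\mid u}\Big(1-\frac1p\Big)^{-1}\sum_{c\mid u}c\le u\prod_{p\mid u}\Big(1-\frac1p\Big)^{-2}\ll u(\log\log3u)^2.
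$$

For the traces counted by $\Psi$ we have $u\le x\le X^{1/2}$. Also $x$ determines $t$, and $x$ is a positive power of the fixed unit $\epsilon_1>1$ of $\mathbb Q(\sqrt d)$. Summing this geometric progression gives $O(X^{1/2}(\log\log3X)^2)$, which proves (2). ∎

## Appendix: the standard proof of (C)

We include this so that the normalization in (C) can be checked directly. Let $B=R\otimes\mathbb Q$ and $S=\mathbb Z[c\omega]$. If $E$ does not embed in $B$, then some $p\mid\delta$ splits in $E$ [Vo, Proposition 14.6.7], and both the count and the formula vanish. Otherwise fix an embedding $E\subset B$. A superscript $+$ denotes elements of positive norm, and a hat denotes $\otimes\,\widehat{\mathbb Z}$.

The field $E$ has elements of negative norm. So, by Skolem–Noether, the elements of $B^1$ of trace $t$ are the $g^{-1}xg$ with $g\in E^+\backslash B^+$. The statement about ideals in (B), which also holds for $M_2(\mathbb Z)$, gives $B^+/R^1=\widehat B^\times/\widehat R^\times$. The classes to be counted therefore form the set

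$$
E^+\backslash\mathcal E/\widehat R^\times,\qquad \mathcal E=\{g\in\widehat B^\times:\widehat E\cap g\widehat Rg^{-1}=\widehat S\}.
$$

This set maps onto $\widehat E^\times\backslash\mathcal E/\widehat R^\times$, and each fibre has $[\widehat E^\times:E^+\widehat S^\times]=h^+(dc^2)$ elements. The target is the product over $p$ of the sets of $R_p^\times$-classes of embeddings $E_p\to B_p$ under which $R_p$ pulls back to $S_p$.

For $p\nmid\delta$ there is exactly one class, by the companion matrix argument of Lemma 2. For $p\mid\delta$, the ring $R_p$ contains every integral element of $B_p$. So there is no class if $p\mid c$, and otherwise there are $[B_p^\times:E_p^\times R_p^\times]=1-\chi(p)$ classes. ∎
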